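\documentclass[reqno,a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\DeclareMathOperator{\Var}{Var}

\title{A short proof for the genus of sparse random bipartite graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Do, Erde and Kang located the planarity threshold of the random bipartite graph $G(n_1,n_2,p)$ at $p=(n_1n_2)^{-1/2}$ and found the asymptotic genus just above it. They used one method when $n_1$ and $n_2$ are comparable and another when $n_1\ll n_2$.

We give a short, self-contained proof of their results, in which a single first moment calculation covers both cases. It needs no information about the giant component and no comparison with $G(n,p)$. It also yields a closed formula for the genus which holds for every ratio of the class sizes.
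\end{abstract}

\maketitle

\section{Introduction}
\subsection{Motivation}

The \emph{genus} $g(G)$ of a graph $G$ is the least number of handles that must be added to the sphere before $G$ can be drawn on it without crossings. For the binomial random graph $G(n,p)$ it was investigated by Archdeacon and Grable \cite{AG} and by R\"odl and Thomas \cite{RT}. The sparse range was settled by Dowden, Kang and Krivelevich \cite{DKK}. They proved that for constant $c>1$, with high probability (\emph{whp}), the genus of $G(n,c/n)$ is $(1+o(1))\mu(c)\frac{cn}{2}$, where
\begin{equation}\label{e:mu}
\mu(c)=\frac12-\frac1c+\frac1{c^2}\sum_{k=1}^\infty\frac{k^{k-2}}{k!}\left(ce^{-c}\right)^k .
\end{equation}

The random bipartite graph $G(n_1,n_2,p)$ has vertex classes $N_1$ and $N_2$, of sizes $n_1$ and $n_2$, and its $n_1n_2$ possible edges are present independently with probability $p$. Jing and Mohar \cite{JM} studied its genus for $p$ well above $(n_1n_2)^{-1/2}$, and Do, Erde and Kang \cite{DEK} treated $p$ close to this value. The latter found that the genus is proportional to the number of edges in the \emph{balanced} case $n_1=\Theta(n_2)$, whereas in the \emph{unbalanced} case $n_1\ll n_2$ it is governed by $\mu$. Our purpose is to derive both results from one elementary argument.

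\subsection{Main results}
We reprove the four main theorems of \cite{DEK}. In each of them $G=G(n_1,n_2,p)$, $n_1\to\infty$ and
\[
p=\frac{d}{\sqrt{n_1n_2}}.
\]

\begin{theorem}[\cite{DEK}]\label{t:sub}
If $n_1\le n_2$ and $d<1$ is constant, then whp $G$ is planar.
\end{theorem}

\begin{theorem}[\cite{DEK}]\label{t:bal}
If $n_1=\lambda n_2$, where $\lambda\le1$ and $d>1$ are constants, then whp $g(G)=(1+o(1))\gamma(d,\lambda)pn_1n_2$, where
\[
\gamma(d,\lambda)=\frac12-\frac{\lambda+1}{2d\sqrt\lambda}+\frac1{2d^2}\sum_{k=1}^\infty\left(\frac d{\sqrt\lambda}e^{-\frac d{\sqrt\lambda}}\right)^k\sum_{\substack{r+s=k\\ r,s\ge0}}\frac{r^{s-1}s^{r-1}}{r!\,s!}\lambda^re^{-\frac{d(\lambda-1)}{\sqrt\lambda}s}.
\]
\end{theorem}

\begin{theorem}[\cite{DEK}]\label{t:denser}
If $n_1=\lambda n_2$ for a constant $\lambda\le1$, and $d\to\infty$ with $d=n_1^{o(1)}$, then whp $(1-o(1))\frac12pn_1n_2\le g(G)\le\frac12pn_1n_2$.
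\end{theorem}

\begin{theorem}[\cite{DEK}]\label{t:unbal}
If $n_1\ll n_2$ and $d>1$ is constant, then whp $g(G)=(1+o(1))\mu(d^2)\frac{d^2n_1}{2}$.
\end{theorem}

Theorems \ref{t:bal} and \ref{t:unbal} will be special cases of one statement. Let $a=pn_2$ and $b=pn_1$ be the expected degrees in $N_1$ and $N_2$, so that $ab=d^2$, and consider the equations
\begin{equation}\label{e:xy}
x=a\left(1-e^{-y}\right),\qquad y=b\left(1-e^{-x}\right).
\end{equation}
Eliminating $y$ gives $x=\phi(x)$, where $\phi$ is bounded and strictly concave on $[0,\infty)$, with $\phi(0)=0$ and $\phi'(0)=ab$. So $(0,0)$ is the only non-negative solution if $ab\le1$. If $ab>1$ there is exactly one other, and it is positive. Finally, let
\[
\psi(t)=t-\left(1+\frac t2\right)\left(1-e^{-t}\right).
\]
Since $\psi(0)=\psi'(0)=0$ and $\psi''(t)=\frac t2e^{-t}$, we have $0<\psi(t)\le t^3$ for $t>0$.

\begin{theorem}\label{t:main}
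Let $n_1\le n_2$, let $d>1$ be constant, and let $(x,y)$ be the positive solution of \eqref{e:xy}. Then whp
\[
g(G)=\frac{n_1\psi(x)+n_2\psi(y)}{2}+O\left(\frac{n_1}{\log n_1}\right).
\]
\end{theorem}

\subsection{Techniques and outline of the paper}
In the balanced case, the proof in \cite{DEK} estimates the terms of Euler's formula one at a time. It uses Johansson's theorem \cite{Joh} on component sizes, bounds for unicyclic and complex components, and a second moment calculation for tree components. In the unbalanced case the leading terms of Euler's formula cancel. There the authors build an auxiliary graph on $N_1$, compare it with binomial random graphs by means of Holley's theorem, and apply the result of \cite{DKK}.

We avoid all of these steps by two observations. Firstly, the genus itself has variance at most $d^2n_1$, however large $n_2$ is, because an edge can affect it only if its end in $N_2$ has a second neighbour. So we may work entirely with expectations. Secondly, the cancellation is then harmless. The expected numbers of edges and vertices are known exactly, and the expected number of components is easily found to within $o(n_1)$. Indeed, a typical component has about $a$ vertices in $N_2$ for each vertex in $N_1$, and since $a^2/n_2=d^2/n_1\to0$, the usual approximation for tree components remains valid even when $a$ is huge.

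The remaining ingredients are familiar. Bounding the number of faces through short cycles follows \cite{RT,DKK,DEK}. The $2$-core is used for this purpose in \cite{DKK}, and our parameter $M$ below plays the part of a count of $2$-paths in \cite{DEK}. Counting components by counting small trees goes back to Erd\H{o}s and R\'enyi \cite{ER}. The identities for bipartite trees are known, see \cite{HSY,Kut}, and \eqref{e:xy} is a form of the survival equation of a two-type branching process, see \cite{BJR}. For Theorems \ref{t:sub} and \ref{t:denser} we follow the strategy of \cite{DEK}.

Section \ref{s:pre} collects the tools and evaluates a series. Section \ref{s:sub} deals with $d<1$ and Section \ref{s:super} with $d>1$. In Section \ref{s:dis} we answer a question from \cite{DEK} about $\gamma$.

\section{Preliminaries}\label{s:pre}

\subsection*{Notation}
We write $v(G)$, $e(G)$ and $\kappa(G)$ for the numbers of vertices, edges and components of $G$, and $\beta(G)=e(G)-v(G)+\kappa(G)$ for its \emph{cycle rank}. Implicit constants depend only on $d$, when $d$ is constant, and $n_1$ is always assumed to be large.

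\medskip
We need the following standard facts about the genus, see \cite{MT}. It is additive over components. Adding an edge raises it by $0$ or $1$, and attaching a leaf does not change it. A minimum genus embedding of a connected graph $J$ is cellular, and if it has $f\geq 1$ faces then Euler's formula reads
\begin{equation}\label{e:euler}
2g(J)=\beta(J)+1-f.
\end{equation}
Besides the inequalities of Markov and Chebyshev, our only probabilistic tool is the following, see \cite[Theorem 3.1]{BLM}.

\begin{theorem}[Efron--Stein inequality]\label{t:ES}
If $G=G(n_1,n_2,p)$ and $h$ is a real function of graphs, then
\[
\Var h(G)\le p(1-p)\sum_{e\in E(K_{n_1,n_2})}\E\left[\bigl(h(G+e)-h(G-e)\bigr)^2\right].
\]
\end{theorem}

Scoins \cite{Sco} showed that $K_{r,s}$ has $r^{s-1}s^{r-1}$ spanning trees. With $0^0=1$, this is also correct when exactly one of $r,s$ is zero. For $a,b>0$ and integers $r,s\ge0$, not both zero, put
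\[
w_{r,s}=\frac{r^{s-1}s^{r-1}}{r!\,s!}\left(be^{-a}\right)^r\left(ae^{-b}\right)^s
\qquad\text{and}\qquad F(a,b)=\sum_{r,s}w_{r,s}.
\]

\begin{lemma}\label{l:series}
Let $a,b>0$ and let $(x,y)$ be the largest non-negative solution of \eqref{e:xy}. Then
\begin{equation}\label{e:moments}
\sum_{r,s}rw_{r,s}\le b,\qquad\sum_{r,s}(r+s-1)w_{r,s}\le ab,
\end{equation}
and
\begin{equation}\label{e:closed}
ab-a-b+F(a,b)=b\psi(x)+a\psi(y).
\end{equation}
\end{lemma}

\begin{proof}
The sums $T_1=\sum rw_{r,s}$ and $T_2=\sum sw_{r,s}$ are the exponential generating functions of bipartite trees rooted in the first and in the second class, evaluated at $(be^{-a},ae^{-b})$. Deleting the root of a tree leaves a set of trees rooted in the other class. Deleting a marked edge leaves one tree rooted in each class. Hence, as identities in $[0,\infty]$,
\[
T_1=be^{T_2-a},\qquad T_2=ae^{T_1-b},\qquad\sum(r+s-1)w_{r,s}=T_1T_2.
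\]
By the same decomposition, $j$ iterations of the map $(t_1,t_2)\mapsto(be^{t_2-a},ae^{t_1-b})$, started at $(0,0)$, give the contribution to $(T_1,T_2)$ of the trees of height less than $j$. The map is increasing, so $(T_1,T_2)$ is its least non-negative fixed point. Since $(b,a)$ is a fixed point, $T_1\le b$ and $T_2\le a$, which gives \eqref{e:moments}.

The substitution $(t_1,t_2)=(b-y,a-x)$ turns the fixed point equations into \eqref{e:xy}, and so $T_1=b-y$ and $T_2=a-x$. The third identity above says that $F(a,b)=T_1+T_2-T_1T_2$. Therefore
\[
ab-a-b+F(a,b)=\left(bx-y-\frac{xy}2\right)+\left(ay-x-\frac{xy}2\right),
\]
and by \eqref{e:xy} the two brackets equal $b\psi(x)$ and $a\psi(y)$.
\end{proof}

\section{Subcritical regime: proof of Theorem \ref{t:sub}}\label{s:sub}

By Kuratowski's theorem, a non-planar graph contains two vertices joined by three internally disjoint paths. Such a subgraph, on $k$ vertices say, consists of a spanning path and two further edges, one at each end of the path. As $n_1\le n_2$, the number of $k$-vertex paths in $K_{n_1,n_2}$ is at most
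\[
2n_1^{\lfloor k/2\rfloor}n_2^{\lceil k/2\rceil}\le\frac2{n_1}(n_1n_2)^{(k+1)/2},
\]
and for each there are at most $k^2$ choices for the further edges. All $k+1$ edges are present with probability $p^{k+1}$. Thus $G$ is non-planar with probability at most $\frac2{n_1}\sum_{k\ge1}k^2d^{k+1}=o(1)$. \qed

\section{Supercritical regime}\label{s:super}

Throughout this section $G=G(n_1,n_2,p)$ with $n_1\le n_2$, and either $d>1$ is constant or $d\to\infty$ with $d=n_1^{o(1)}$. Note that $b\le d\le a$. Let
\[
K=\left\lfloor\tfrac14\log_dn_1\right\rfloor,
\]
so that $K\to\infty$ and $K=O(\log n_1)$. Let $C$ be the number of cycles in $G$ of length at most $2K$, and let $M$ be the number of edges of $G$ whose end in $N_2$ has degree at least two.

\subsection{Arbitrary class sizes: proof of Theorem \ref{t:main}}
We begin with a deterministic comparison between the genus and the cycle rank.

\begin{lemma}\label{l:rank}
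We have $\beta(G)-C-\frac MK\le2g(G)\le\beta(G)$.
\end{lemma}

\begin{proof}
The upper bound follows by summing \eqref{e:euler} over the components. For the lower bound, delete an edge from each cycle of length at most $2K$, and then repeatedly delete vertices of degree at most one. The resulting graph $H$ satisfies $\beta(H)\ge\beta(G)-C$ and $e(H)\le M$.

Take a minimum genus embedding of each component of $H$. As $H$ has no leaves, no facial walk backtracks. So each facial walk contains a cycle and has length greater than $2K$. The lengths sum to $2e(H)$, so there are at most $M/K$ faces in total. Now \eqref{e:euler} gives $2g(G)\ge2g(H)\ge\beta(H)-M/K$.
\end{proof}

The next lemma controls both error terms, as well as the fluctuations of the genus.

\begin{lemma}\label{l:errors}
We have $\E C\le K\sqrt{n_1}$ and $\Var g(G)\le\E M\le d^2n_1$.
\end{lemma}

\begin{proof}
There are at most $(n_1n_2)^k$ possible cycles of length $2k$, and so $\E C\le\sum_{k=2}^Kd^{2k}\le K\sqrt{n_1}$.

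For a possible edge $e$, let $A_e$ be the event that the end of $e$ in $N_2$ lies in an edge of $G$ other than $e$. This event has probability at most $pn_1$ and is independent of whether $e$ is present. The difference $g(G+e)-g(G-e)$ is $0$ or $1$, and it is $0$ unless $A_e$ holds. By Theorem \ref{t:ES},
\[
\Var g(G)\le p\sum_e\Prob(A_e)=\E M\le p^2n_1^2n_2=d^2n_1.\qedhere
\]
\end{proof}

It remains to find the expected number of components.

\begin{lemma}\label{l:components}
If $d>1$ is constant, then $\E\kappa(G)=F(a,b)/p+O(n_1/K)$.
\end{lemma}

\begin{proof}
A component has \emph{type} $(r,s)$ if it has $r$ vertices in $N_1$ and $s$ in $N_2$. We compare the two sides over three ranges of types, recalling that $b/p=n_1$.

\emph{Types with $r=0$.} These components are the isolated vertices in $N_2$, and the only non-zero term of $F$ in this range is $w_{0,1}$. Their expected number is
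\[
n_2(1-p)^{n_1}=n_2e^{-b}\left(1+O(p^2n_1)\right)=\frac{w_{0,1}}p+O(1).
\]

\emph{Types with $r\ge1$, and $r>K$ or $s>Ka$.} Such a component has more than $K$ vertices in $N_1$ or more than $Ka$ edges. So there are at most $\frac{n_1}K+\frac{e(G)}{Ka}$ of them, and this bound has expectation $\frac{2n_1}K$. Likewise, by \eqref{e:moments}, these types contribute to $F(a,b)/p$ at most
\[
\frac1p\sum_{r,s}\left(\frac rK+\frac{r+s-1}{Ka}\right)w_{r,s}\le\frac{2n_1}K.
\]

\emph{Types with $1\le r\le K$ and $s\le Ka$.} At most $C$ of these components contain a cycle. The expected number of tree components of type $(r,s)$ is
\[
\binom{n_1}r\binom{n_2}sr^{s-1}s^{r-1}p^{r+s-1}(1-p)^{rn_2+sn_1-rs-(r+s-1)}=\frac{w_{r,s}}p\,e^{\delta},
\]
where, on expanding the binomial coefficients and $\log(1-p)$,
\[
\delta=O\left(\frac{r^2}{n_1}+\frac{s^2}{n_2}+p(rs+r+s)+p^2(rn_2+sn_1)\right)=O\left(\frac{K^2}{n_1}\right).
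\]
The last step uses $p\le pa=p^2n_2=a^2/n_2=d^2/n_1$ and $pn_1\le d$. By \eqref{e:moments}, the terms $w_{r,s}/p$ with $r\ge1$ sum to at most $n_1$. So the total discrepancy in this range is $O(\E C+K^2)$, which is $O(n_1/K)$ by Lemma \ref{l:errors}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Here $K=\Theta(\log n_1)$. By Lemmas \ref{l:rank}--\ref{l:components},
\[
2\,\E g(G)=pn_1n_2-n_1-n_2+\E\kappa(G)+O\left(\frac{n_1}K\right)=\frac{ab-a-b+F(a,b)}p+O\left(\frac{n_1}{\log n_1}\right).
\]
By \eqref{e:closed} the main term is $n_1\psi(x)+n_2\psi(y)$. By Lemma \ref{l:errors} and Chebyshev's inequality, whp $|g(G)-\E g(G)|\le n_1^{2/3}$.
\end{proof}

\subsection{The balanced case: proof of Theorems \ref{t:bal} and \ref{t:denser}}

\begin{proof}[Proof of Theorem \ref{t:bal}]
Now $a=d/\sqrt\lambda$ and $b=d\sqrt\lambda$ are constants. The $(r,s)$ term of the series in $\gamma$ is $w_{r,s}$, because
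\[
(ae^{-a})^{r+s}\lambda^re^{-(b-a)s}=(be^{-a})^r(ae^{-b})^s.
\]
Hence, by \eqref{e:closed},
\begin{equation}\label{e:gamma}
\gamma(d,\lambda)=\frac{ab-a-b+F(a,b)}{2d^2}=\frac{b\psi(x)+a\psi(y)}{2d^2}.
\end{equation}
This constant is positive, as $x,y>0$. Since $pn_1n_2=d^2/p$, the main term in Theorem \ref{t:main} is $\gamma(d,\lambda)pn_1n_2$. It has order $n_1$, so it dominates the error term.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:denser}]
Let $m=pn_1n_2$, so that $v(G)=o(m)$ and $m=n_1^{1+o(1)}$. By Chebyshev's inequality, whp $|e(G)-m|\le n_1^{2/3}$. By Lemma \ref{l:errors} and Markov's inequality, whp $C\le n_1$. Since $M\le e(G)$, Lemma \ref{l:rank} shows that whp
\[
2g(G)\ge e(G)-v(G)-C-\frac{e(G)}K=(1-o(1))m.
\]
A vertex of $N_1$ is isolated with probability at most $e^{-a}=o(1)$, so whp at least $n_1/2$ of these vertices are not isolated. A maximal forest in $G$ then has at least $n_1/2$ edges, that is, $v(G)-\kappa(G)\ge n_1/2$. Thus whp $2g(G)\le\beta(G)\le m+n_1^{2/3}-n_1/2\le m$.
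\end{proof}

\subsection{The unbalanced case: proof of Theorem \ref{t:unbal}}
Let $c=d^2$ and let $z$ be the positive solution of $z=c(1-e^{-z})$. Now $y\le b=d\sqrt{n_1/n_2}\to0$, and so $n_2\psi(y)\le n_2b^3=cbn_1=o(n_1)$. Multiplying the two equations in \eqref{e:xy} gives
\begin{equation}\label{e:product}
\frac x{1-e^{-x}}\cdot\frac y{1-e^{-y}}=c.
\end{equation}
The function $t/(1-e^{-t})$ is an increasing bijection from $(0,\infty)$ to $(1,\infty)$. So the second factor tends to $1$, and therefore $x\to z$. As $\psi(z)>0$, Theorem \ref{t:main} shows that whp
\[
g(G)=(1+o(1))\psi(z)\frac{n_1}2.
\]

To identify the constant, note that each of the $k^{k-2}$ labelled trees on $k$ vertices has two ordered bipartitions. Hence $F(c,c)=2\sum_{k\ge1}\frac{k^{k-2}}{k!}(ce^{-c})^k$. We apply Lemma \ref{l:series} with both parameters equal to $c$, in which case the positive solution of \eqref{e:xy} is $(z,z)$. Together with \eqref{e:mu} it gives
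\[
2c^2\mu(c)=c^2-2c+F(c,c)=2c\psi(z).
\]
Thus $\psi(z)=d^2\mu(d^2)$, as required. \qed

\section{Discussion}\label{s:dis}

For constant $d>1$, the main term in Theorem \ref{t:main} is $\Omega(n_1)$ however the ratio $n_1/n_2$ behaves. Indeed, $t/(1-e^{-t})\le1+t$ and $y\le bx\le dx$, so \eqref{e:product} gives $d^2\le(1+dx)^2$. Hence $\psi(x)\ge\psi(1-1/d)>0$.

Do, Erde and Kang ask whether $\gamma(d,\lambda)$ is continuous in $d$ on $(0,\infty)$, and they expect it to tend to $0$ as $d\to1$. Lemma \ref{l:series} confirms both. By \eqref{e:moments}, the terms of $F(a,b)$ with $r+s>k$ sum to at most $ab/k$. So the series converges locally uniformly, and $\gamma$ is continuous. Moreover, the identity \eqref{e:gamma} holds for all $d>0$, with $x=y=0$ when $d\le1$. Therefore $\gamma(d,\lambda)=0$ precisely when $d\le1$.

We have not addressed the weakly supercritical regime, where $d\to1$ as $n_1\to\infty$. For $n_1=n_2$, the excess of the giant component in that regime was determined by Do, Erde, Kang and Missethan \cite{DEKM}. It would be interesting to know how close to the critical point the main term of Theorem \ref{t:main} remains asymptotically correct, in particular when $n_1\ll n_2$.

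\begin{thebibliography}{99}

\bibitem{AG} D.~Archdeacon and D.~A.~Grable. The genus of a random graph. \emph{Discrete Math.}, 142:21--37, 1995.

\bibitem{BJR} B.~Bollob\'as, S.~Janson and O.~Riordan. The phase transition in inhomogeneous random graphs. \emph{Random Structures Algorithms}, 31:3--122, 2007.

\bibitem{BLM} S.~Boucheron, G.~Lugosi and P.~Massart. \emph{Concentration Inequalities}. Oxford University Press, 2013.

\bibitem{DEK} T.~A.~Do, J.~Erde and M.~Kang. Planarity and genus of sparse random bipartite graphs. arXiv:2005.03920.

\bibitem{DEKM} T.~A.~Do, J.~Erde, M.~Kang and M.~Missethan. Component behaviour and excess of random bipartite graphs near the critical point. \emph{Electron. J. Combin.}, 30(3):P3.7, 2023.

\bibitem{DKK} C.~Dowden, M.~Kang and M.~Krivelevich. The genus of the Erd\H{o}s-R\'enyi random graph and the fragile genus property. \emph{Random Structures Algorithms}, 56:97--121, 2020.

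\bibitem{ER} P.~Erd\H{o}s and A.~R\'enyi. On the evolution of random graphs. \emph{Publ. Math. Inst. Hungar. Acad. Sci.}, 5:17--61, 1960.

\bibitem{HSY} T.~Hasui, T.~Shirai and S.~Yabuoku. Enumeration of connected bipartite graphs with given Betti number. arXiv:2208.03996.

\bibitem{JM} Y.~Jing and B.~Mohar. The genus of a random bipartite graph. arXiv:1712.09989.

\bibitem{Joh} T.~Johansson. The giant component of the random bipartite graph. Master's thesis, Chalmers University of Technology, 2012.

\bibitem{Kut} R.~Kutzelnigg. Bipartite random graphs and cuckoo hashing. \emph{Discrete Math. Theor. Comput. Sci. Proc.}, AG:403--406, 2006.

\bibitem{MT} B.~Mohar and C.~Thomassen. \emph{Graphs on Surfaces}. Johns Hopkins University Press, 2001.

\bibitem{RT} V.~R\"odl and R.~Thomas. On the genus of a random graph. \emph{Random Structures Algorithms}, 6:1--12, 1995.

\bibitem{Sco} H.~I.~Scoins. The number of trees with nodes of alternate parity. \emph{Proc. Cambridge Philos. Soc.}, 58:12--16, 1962.

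\end{thebibliography}
\end{document}
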